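# A short proof that two random walks in ℤ⁴ can be coupled to avoid each other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini and Kozma proved that two simple random walks in $\mathbb Z^4$ can be coupled so that, with positive probability, their traces are disjoint. We give a short elementary proof with an explicit coupling. In each block of time, sample two independent pairs of walks, and swap partners if either pair intersects.

## 1. Introduction

Throughout, "walk" means discrete-time simple random walk on $\mathbb Z^4$. Set notation applied to a path refers to the set of sites it visits.

**Theorem.** *For any distinct $x,y\in\mathbb Z^4$ there is a coupling of a walk $X$ from $x$ and a walk $Y$ from $y$ such that*
$$\mathbb P\big(X[0,\infty)\cap Y[0,\infty)=\emptyset\big)>0 .$$
*The couplings can be chosen so that this probability tends to $1$ as $|x-y|\to\infty$.*

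**Previous work.** Independent simple random walks in $\mathbb Z^d$ intersect almost surely when $d\le4$, and can avoid each other when $d\ge5$ (see [2], [3, Chapter 3]). The first assertion of the theorem is the main result of Benjamini and Kozma [1], and theirs is the only proof I know of.

They obtain the coupling from Hall's marriage theorem, one annulus at a time. To check Hall's condition, they bound the eighth moment of the number of intersections of one walk with many others, by a sum over spanning trees. They also need a second-moment analysis of "good times", estimates near the boundary of a ball, and Lawler's estimates for intersection and non-intersection probabilities.

**What is new.** The contribution is the proof. An explicit swap (Lemma 1) replaces Hall's theorem and the estimates needed to apply it. Roughly speaking, the swap squares the probability of an intersection. For independent walks, the bound on this probability in the $k$-th time block is of order $1/k$, which just fails to be summable. After squaring there is room to spare, so crude estimates suffice. No result on intersections of random walks is assumed.

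Two ideas come from [1]: working on the scales $2^{k^2}$, and studying how easily a given path can be hit. Bounding a hitting probability through a Green-function sum along the path is an idea of Lawler [3, Chapter 3], also used in [1]. Lemma 2 implements it with two explicit supermartingales. The questions in [1] about $\mathbb Z^3$ and about Markovian couplings are not addressed here.

**Notation and tools.** Let $S$ be a walk from $0$, and let $|\cdot|$ be the Euclidean norm. Logarithms are natural, and $C$ denotes absolute constants. Put
$$h(z,A)=\mathbb P(z+S_t\in A\text{ for some }t\ge0),\qquad g(z)=\frac1{2+|z|^2}.$$
Both are deterministic functions, which we will often evaluate at random arguments.

We use two textbook facts. The first follows from the local limit theorem [3, Theorem 1.2.1]:
$$\mathbb P(S_n=z)\le Cn^{-2}\qquad(n\ge1,\ z\in\mathbb Z^4).\tag{1}$$
The second is the maximal inequality: a nonnegative supermartingale $M$ satisfies $\mathbb P(\sup_tM_t\ge\lambda)\le \mathbb EM_0/\lambda$ for all $\lambda>0$.

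## 2. The coupling

**Lemma 1 (swapping partners).** *For any $x,y,n$ there is a coupling $(\xi,\zeta)$ of $n$-step walks from $x$ and from $y$ such that:*

*(a) every event has at most twice the probability it has for independent walks;*

*(b) $\mathbb P(\xi\cap\zeta\ne\emptyset)\le \mathbb E\,h(y,\xi)^2+\mathbb E\,h(x,\zeta)^2$.*

*Proof.* Take four independent $n$-step walks, $\xi,\xi'$ from $x$ and $\eta,\eta'$ from $y$. Define
$$D=\{\xi\cap\eta\neq\emptyset\}\cup\{\xi'\cap\eta'\ne\emptyset\},\qquad 
\zeta=\begin{cases}\eta'&\text{on }D,\\ \eta&\text{on }D^c.\end{cases}$$
Exchanging the pairs $(\xi,\eta)$ and $(\xi',\eta')$ preserves both the joint law and the event $D$. Hence $\mathbb P(\eta'=\gamma,\,D)=\mathbb P(\eta=\gamma,\,D)$ for every path $\gamma$, so $\zeta$ has the law of $\eta$.

The pair $(\xi,\zeta)$ always equals $(\xi,\eta)$ or $(\xi,\eta')$, and each of these is a pair of independent walks. This gives (a).

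If $\xi$ meets $\zeta$, then $D$ occurs and $\xi$ meets $\eta'$. So either $\xi$ meets both $\eta$ and $\eta'$, or $\eta'$ meets both $\xi$ and $\xi'$. Given $\xi$, the first event has probability at most $h(y,\xi)^2$. Given $\eta'$, the second has probability at most $h(x,\eta')^2$. Since $\eta'$ has the law of $\zeta$, this gives (b). ∎

**Construction.** Fix starting points $X_0=x$ and $Y_0=y$. Let $t_0=0$, and for $k\ge1$ let
$$t_k=2^{k^2},\qquad I_k=\{t_{k-1},\dots,t_k\},\qquad X^k=(X_s)_{s\in I_k},\qquad Y^k=(Y_s)_{s\in I_k}.$$
Let $\mathcal F_k$ be the $\sigma$-field generated by both paths up to time $t_k$. Given $\mathcal F_{k-1}$, sample $(X^k,Y^k)$ from the coupling of Lemma 1, with starting points $X_{t_{k-1}},Y_{t_{k-1}}$ and $n=t_k-t_{k-1}$.

The steps of $Y^k$ are i.i.d. uniform and independent of $\mathcal F_{k-1}$. It follows that, for every $k\geq 0$,
$$\text{given }\mathcal F_k,\text{ the process }(Y_{t_k+t})_{t\ge0}\text{ is a walk from }Y_{t_k}.\tag{2}$$
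The same holds for $X$. Taking $k=0$ shows that $(X,Y)$ is a coupling of walks from $x$ and $y$.

## 3. Two estimates

We first record two properties of $g$. Fix $z\in\mathbb Z^4$, let $e$ be a uniformly random unit step, and put $r=|z|^2$, $b=3+r$ and $w=2z\cdot e$. Then $g(z+e)=1/(b+w)$. The variable $w$ is symmetric, with $\mathbb Ew^2=r$ and $w^2\le4r$. Since $b^2-4r=r(b-1)+9$,
$$\mathbb E\,g(z+e)=\frac1b+\mathbb E\frac{w^2}{b(b^2-w^2)}\le\frac1b+\frac r{b(b^2-4r)}\le\frac1b+\frac1{b(b-1)}=g(z).\tag{3}$$
Also,
$$\mathbb E\,g(z+e)^{-2}=b^2+r\le(2+r)(5+r)=g(z)^{-2}\big(1+3g(z)\big).\tag{4}$$

By (3), $g$ is superharmonic. Since $g(0)=1/2$, the maximal inequality gives
$$h(z,\{v\})\le 2g(z-v).\tag{5}$$
For a typical path, the next lemma gains a logarithm over the union bound obtained from (5).

**Lemma 2.** *Let $n\ge2$. With probability at least $1-3n^{-1/2}$,*
$$h\big(z,S[0,2n]\big)\le\frac{10}{\log n}\sum_{s=0}^{2n}g(S_s-z)\qquad\text{for all }z\in\mathbb Z^4 .$$

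*Proof.* Put $a=\frac1{10}\log n$. By (4),
$$M_t=g(S_t)^{-2}\exp\Big(-3\sum_{u=0}^{t-1}g(S_u)\Big)$$
is a supermartingale with $M_0=4$. If $\sum_{t=0}^{n-1}g(S_t)\le a$, then $g(S_t)\le a/n$ for some $t<n$, and for this $t$ we have $M_t\ge n^2a^{-2}\exp(-3a)$. The maximal inequality and the bound $2a\le\exp(a)$ give
$$\mathbb P\Big(\sum_{t=0}^{n-1}g(S_t)\le a\Big)\le\frac{4a^2\exp(3a)}{n^2}\le\frac{\exp(5a)}{n^2}=n^{-3/2}.\tag{6}$$

Let $H(z)=\sum_{s=0}^{2n}g(S_s-z)$. From any time $u\in\{0,\dots,2n\}$ we can follow the path for $n$ steps, forwards if $u\le n$ and backwards otherwise. After subtracting $S_u$, this piece is a walk from $0$. So (6) gives $\mathbb P(H(S_u)\le a)\le n^{-3/2}$. By a union bound over the $2n+1$ times, $H>a$ on all of $S[0,2n]$ with probability at least $1-3n^{-1/2}$.

Fix a path with this property. By (3), $H$ evaluated along a new walk from $z$ is a nonnegative supermartingale. It exceeds $a$ when that walk hits the path. Hence $h(z,S[0,2n])\le H(z)/a$. ∎

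The second estimate concerns the coupled walks. Write $\|Z\|=(\mathbb E|Z|^{3/2})^{2/3}$ for the $L^{3/2}$ norm.

**Lemma 3.** *For $k\ge2$ and $s,t\in I_k$, we have $\|g(X_s-Y_t)\|\le C/\max(s,t)$.*

*Proof.* Put $m=\max(s,t)$ and condition on $\mathcal F_{k-2}$. By Lemma 1(a), applied twice, the joint law of the next two blocks is at most $4$ times the law for independent walks.

For independent walks, $X_s-Y_t$ would be distributed as a translate of $S_{s+t-2t_{k-2}}$. Moreover $s+t-2t_{k-2}\ge m$, because $\min(s,t)\ge t_{k-1}\ge2t_{k-2}$. So (1) shows that the coupled walks satisfy $\mathbb P(X_s-Y_t=z)\le Cm^{-2}$ for all $z$. Therefore
$$\mathbb E\,g(X_s-Y_t)^{3/2}\le m^{-3/2}+Cm^{-2}\sum_{|z|\le\sqrt m}g(z)^{3/2}\le Cm^{-3/2}.$$
The last step holds because, for $j\ge1$, there are at most $Cj^3$ sites of sup-norm $j$, and each has $g(z)^{3/2}\le j^{-3}$. ∎

## 4. Proof of the theorem

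**Step 1: late intersections.** Let $k\ge2$ and $t\in I_k$. The block $X^k$ is a walk of $2n$ steps, where $n=(t_k-t_{k-1})/2\ge2^{k^2-2}$. The bound of Lemma 2 holds for all $z$ simultaneously, so we may use it at the random point $Y_t$. On the exceptional event we use $h\le1$. The triangle inequality and Lemma 3 give
$$\|h(Y_t,X^k)\|\le(3n^{-1/2})^{2/3}+\frac{10}{\log n}\sum_{s\in I_k}\|g(X_s-Y_t)\|\le\frac C{k^2}\Big(1+\sum_{s\in I_k}\frac1{\max(s,t)}\Big).$$
For $t=t_{k-1}$ the last sum is at most $1+\log(t_k/t_{k-1})\le 2k$. For $t=t_k$ it is at most $1$. Thus
$$\|h(Y_{t_{k-1}},X^k)\|\le\frac Ck,\qquad\|h(Y_{t_k},X^k)\|\le\frac C{k^2}.\tag{7}$$
The same argument gives (7) with $X$ and $Y$ interchanged.

By Lemma 1(b), the inequality $h^2\le h^{3/2}$, and the first bound in (7),
$$\mathbb P(X^k\cap Y^k\ne\emptyset)\le\mathbb E\,h(Y_{t_{k-1}},X^k)^2+\mathbb E\,h(X_{t_{k-1}},Y^k)^2\le Ck^{-3/2}.$$
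By (2) and the second bound in (7),
$$\mathbb P\big(X^k\cap Y[t_k,\infty)\ne\emptyset\big)=\mathbb E\,h(Y_{t_k},X^k)\le Ck^{-2},$$
and likewise $\mathbb P(Y^k\cap X[t_k,\infty)\ne\emptyset)\le Ck^{-2}$.

If $X_s=Y_t$ and $\min(s,t)\in I_k$, then one of these three events occurs. Summing over $k>K$, we obtain, for every $K\ge1$ and all starting points,
$$\mathbb P\big(X[t_K,\infty)\cap Y[t_K,\infty)\ne\emptyset\big)\le CK^{-1/2}.\tag{8}$$

**Step 2: distant starting points.** Let $p(x,y)$ be the probability that the traces of the coupled walks intersect, and let $Q=\{z\in\mathbb Z^4:|z|\le t_K\}$. Up to time $t_K$, the walk $X$ stays in $x+Q$ and the walk $Y$ stays in $y+Q$. So (8) gives
$$p(x,y)\le CK^{-1/2}+h(y,x+Q)+h(x,y+Q).$$
For fixed $K$, the last two terms tend to $0$ as $|x-y|\to\infty$, by (5). Since $K$ is arbitrary,
$$p(x,y)\to0\qquad\text{as }|x-y|\to\infty.\tag{9}$$
This proves the second assertion of the theorem.

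**Step 3: arbitrary starting points.** Given $x\ne y$, choose a unit lattice vector $v$ with $(x-y)\cdot v>0$. Run the two walks independently for $R$ steps, and then apply the coupling of Section 2 from the positions reached. Both marginals are walks.

With probability $8^{-2R}$, the first $R$ steps trace the disjoint segments
$$L_x=\{x+jv:0\le j\le R\},\qquad L_y=\{y-jv:0\le j\le R\}.$$
The endpoints $x'=x+Rv$ and $y'=y-Rv$ satisfy $|x'-y'|\ge2R$, and each is at distance at least $R$ from the other walk's segment. Conditionally on this event, (5) bounds the probability of any intersection by
$$p(x',y')+h(y',L_x)+h(x',L_y)\le p(x',y')+\frac{4(R+1)}{R^2}.$$
By (9), this is at most $1/2$ for large $R$. For such $R$ the traces are disjoint with probability at least $\frac12\,8^{-2R}>0$. ∎
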